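\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1} \itshape}{\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\eop}{\quad$\square$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{center}
{\Large\bf A canonical lift of Chern--Schwartz--MacPherson classes\\[3pt]
to intersection homology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

The Chern classes of a singular complex algebraic variety $X$, introduced by M.-H. Schwartz [Sc] and R. MacPherson [MP], are homology classes, and homology classes of a singular space cannot be intersected. Middle perversity intersection homology does carry an intersection pairing, and it maps to homology. One would therefore like to single out a preimage of the Chern class. The class $c_*(X)$ is the value at $1_X$ of a homomorphism $c_*$ defined on the group $F(X)$ of constructible functions, so the full problem is to factor $c_*$ as
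$$F(X)\xrightarrow{\ \tilde c_*\ }IH_*(X)\xrightarrow{\ \omega\ }H_*(X)$$
without making any choice.

Two examples, discussed in [BG], show the difficulties. That of Goresky forces us to use rational coefficients. In that of Verdier two small resolutions give different answers. Rational lifts exist, by Yokura [Y1] for isolated singularities and by [BBFGK] in general (see also [We1], [HS]), but these arguments do not select one.

Brasselet and Weber [BW] used a flag of polar varieties to select a lift of the Chern--Mather class of a variety embedded in an affine or projective space. They deduced a lift of $c_*(X)$ when $X$ is irreducible with isolated singularities. For other varieties their lift of $c_*(X)$ lies in the direct sum of the intersection homology groups of the closures of the strata, not in $IH_*(X)$. Weber [We2, \S6] conjectured that the lift of the Chern--Mather class does not depend on the embedding. Later Aluffi and Brasselet [AB] lifted $c_*(X)$ for quasi-projective hypersurfaces, under a special hypothesis on the singularities.

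In this paper we construct $\tilde c_*$ for every variety, with arbitrary singularities, quasi-projective or not (Theorem 6.3). It satisfies the formulas for products and for smooth inverse images, known in homology from [Kw] and [Y2]. In particular it is invariant under isomorphisms and commutes with restriction to open subvarieties. On the local Euler obstruction of $X$ it gives the class of [BW], whatever the embedding; this proves Weber's conjecture (Theorem 4.1). We also select, for every morphism of varieties, a canonical associated morphism in the sense of [BBFGK] (Theorem 6.2). The covariance of $c_*$ cannot be kept by any lift: it fails already for double coverings of normal threefolds (Theorem 7.2).

The method is as follows. Deligne [De] showed that a relatively ample class selects a splitting in the decomposition theorem (see also [CM]). We apply this twice. For the conormal space, whose Segre class computes the Chern--Mather class [Sa], [Ke], it gives the lift by polar varieties. For the blowup of the graph of an inclusion $Z\subset X$ it gives a homomorphism $IH_*(Z)\to IH_*(X)$. The splitting is characterized by vanishing conditions, and our main task is to show that these survive products and changes of the ambient space.

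\head{1. Recollection of facts about the decomposition theorem}

A \emph{variety} is a reduced separated scheme of finite type over $\C$, of pure dimension, with its classical topology. ``Generically'' means on a dense Zariski open set. Coefficients are rational, functors are derived, and homology and intersection homology have closed supports. The symbols $\tau$, $\pH$, $D^{\le k}$, $D^{\ge k}$ refer to the perverse $t$-structure. If $\dim X=n$, the complex $IC_X$ is perverse and
$$IH^k(X)=H^{k-n}(X;IC_X)=IH_{2n-k}(X).$$
The fundamental class is $1\in IH^0(X)$, and for a cohomology class $\eta$ we abbreviate $\eta\cdot1$ to $\eta$. The map $\omega$ comes from a morphism $\omega_X:IC_X\to{\bf D}_X[-n]$ to the shifted dualizing complex. Morphisms between these two complexes are determined generically.

A morphism $A\to K[k]$ is called a \emph{map of degree $k$} from $A$ to $K$. It has \emph{level $\le l$} if it factors through $(\tau_{\le l}K)[k]$. A map defined on $K$ \emph{kills level $l$} if it vanishes on $\tau_{\le l}K$. To form external products we replace each $IC_Y$ by $IC_Y[-\dim Y]$; our maps then have even degree and no signs occur. We use the following facts.

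\medskip
(A) Composition with a map of degree $d$ raises the level by at most $d$. A map $IC_Z\to K$ of degree $k$ has level $\le k$. If it vanishes near the generic points of $Z$, it has level $\le k-1$, because the induced morphism $IC_Z\to\pH^kK$ is zero.

(B) If $u_1,u_2$ kill levels $l_1,l_2$, then $u_1\boxtimes u_2$ kills level $l_1+l_2+1$. Indeed it factors through $\tau_{>l_1}K_1\boxtimes\tau_{>l_2}K_2\in D^{\ge l_1+l_2+2}$.

(C) If $i$ is the inclusion of a nowhere dense Zariski closed subset of $X$, then $i^!IC_X\in D^{\ge1}$.

(D) [BBD, 6.2.5, 6.2.10] Let $b:Y'\to Y$ be proper and $K=b_*IC_{Y'}$. Then $K\simeq\bigoplus\pH^jK[-j]$ and each $\pH^jK$ is semisimple. If $h$ is the class of a $b$-ample line bundle, then $h^j:\pH^{-j}K\to\pH^jK$ is an isomorphism. By Deligne's criterion [De, \S1], such isomorphisms imply the splitting of $K$ for any bounded $t$-structure. If every component of $Y'$ is mapped onto a component of $Y$, the splitting provides a map $\beta:IC_Y\to K$ of degree $\dim Y-\dim Y'$ with $\beta(1)=1$. We call $\beta$ a \emph{pull-back}; it is not unique.

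(E) [BBFGK, \S3.5], [BW, \S3] Let $D\subset X$ have codimension one and no component in the singular locus of $X$. The Gysin map of the regular parts extends uniquely to a map $IC_D\to IC_X$ of degree one.

\medskip
We shall use continuous vector bundles, and for this we need slightly more general spaces. A \emph{space with algebraic charts} is a Hausdorff space with a finite open covering by varieties of a common dimension. The charts need not be algebraically compatible. A complex is called constructible if it is so in each chart.

\begin{claim}{Lemma 1.1.} On a space $Y$ with algebraic charts, the perverse $t$-structures of the charts define a $t$-structure on constructible complexes. The intersection complexes glue to a complex $IC_Y$ which depends only on the topology. A pull-back exists for every map $b:Y'\to Y$ which is projective and birational over each chart, provided that one class in $H^2(Y')$ is $b$-ample over all charts.
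\end{claim}

\rem{Proof.} Let $O$ be open in two charts. Suppose that $A\in D^{\le0}$ for the first and $B\in D^{\ge0}$ for the second, and let $B^*$ be the Verdier dual of $B$. Then $\Hom_O(A,B[-k])$ is dual to $H^k_c(O;A\otimes B^*)$. The sheaf $\mathcal H^{-i}A\otimes\mathcal H^{-j}B^*$ is supported in real dimension $\le2\min(i,j)\le i+j$, so this group vanishes for $k>0$. Hence the truncations taken in two charts are uniquely isomorphic on their intersection.

Complexes and morphisms glue when the negative Ext sheaves vanish [BBD, 3.2.2, 3.2.4]. Thus the lowest perverse cohomology sheaf of a constructible complex $K$ glues, together with its map to $K$. Taking the cone and repeating, we obtain all the truncations. The intersection complexes glue in the same way, by their topological invariance [GM, \S4]. Finally $b_*IC_{Y'}$ splits by Deligne's criterion. The inclusions $IC_Y\to\pH^0b_*IC_{Y'}$ given in the charts are determined on any dense open set, so they glue too.\eop

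Let $X^n$ be a variety and let $\pi:Y\to X$ be a continuous map. Suppose that the inverse images of a finite Zariski covering of $X$ are algebraic charts, in which $\pi$ is projective and a given class $h\in H^2(Y)$ is $\pi$-ample. Suppose also that $\pi$ is a $\PP^r$-bundle over a dense Zariski open set with dense inverse image. Put $K=\pi_*IC_Y$. The next statement is the dual form of [De, Lemme 2.2].

\begin{claim}{Proposition 1.2.} There is a unique map $p:K\to IC_X$ of degree $-r$ which is generically the integration over the fibre and satisfies
\begin{equation}\tag{T}
ph^t\ \text{ kills level $-t$ for all $t\ge0$, $t\ne r$.}
\end{equation}
Moreover $ph^r$ kills level $-r-1$, and $\omega p(\eta)=\pi_*(\eta\cap[Y])$ for $\eta\in H^*(Y)$. The last formula also holds with supports in a closed subset of $X$.
\end{claim}

\rem{Proof.} Write $K=\bigoplus K^j[-j]$ with $K^j$ perverse, and let $p_j$ be the restriction of $p$ to the $j$-th summand. For any $p$ of degree $-r$, (A) shows that $p_j=0$ for $j<r$, that (T) holds for $t<r$, and that $ph^r$ kills level $-r-1$. Since $K^r$ is semisimple in each chart, the integration extends uniquely to $p_r:K^r\to IC_X$.

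Let $t>r$. The condition for the exponent $t$ involves only $p_r,\dots,p_t$. If the preceding conditions hold, then $ph^t$ kills level $-t-1$. For $t>r+1$ this follows from (A). For $t=r+1$ it follows from $\Hom(K^{-r-2},IC_X)=0$, the support of $K^{-r-2}$ being nowhere dense. On the summand $K^{-t}[t]$, the map $ph^t$ equals $p_t$ composed with the isomorphism $K^{-t}\to K^t$, plus terms involving $p_j$ with $j<t$. So exactly one $p_t$ satisfies the condition.

The morphism $\pi_*\Q_Y\to{\bf D}_X[-2n-2r]$ induced by $\omega p$ corresponds by duality to an element of $H_{2n+2r}(Y)$. This element is $[Y]$ generically, hence everywhere.\eop

We call $p$ the \emph{trace} of $(\pi,h)$. By uniqueness it commutes with smooth base change, and it is the direct sum of the traces of the irreducible components. By the binomial formula it does not change when we add to $h$ a class coming from $X$.

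\head{2. Segre classes of cones}

In this section and the next, a \emph{bundle} on $X$ is a continuous complex vector bundle which is trivial over the members of a finite Zariski covering. A \emph{cone} in a bundle $V$ is the closure $C$ of a subbundle of rank $r+1\ge1$ defined over a dense Zariski open set. We require that, over the members of a finite Zariski covering, $C$ become algebraic in suitable trivializations of $V$. Then Proposition 1.2 applies to the space of lines $\PP(C)\to X$ with $h=c_1(\OO(1))$.

\rem{Definition 2.1.} The \emph{Segre class} of $C$ is $\tilde s(C)=\sum_{k\ge0}p(h^k)\in IH^*(X)$.
\medskip

It does not depend on the trivializations, since $K$ and $h$ do not. For a bundle $E$ we put $s(E)=c(E)^{-1}$.

\begin{claim}{Proposition 2.2.} For a cone $C$ and a bundle $E$ on $X$, and for cones $C_1,C_2$ on $X_1,X_2$, we have
$$\tilde s(C\oplus E)=s(E)\,\tilde s(C),\qquad \tilde s(C_1\times C_2)=\tilde s(C_1)\times\tilde s(C_2).$$
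\end{claim}

\rem{Proof.} We treat both formulas at once. For the first put
$$C'=C\oplus E,\quad Y=\PP(C),\quad F=\OO(-1)\oplus E,\quad P=p.$$
For the second put $X=X_1\times X_2$, $r=r_1+r_2$ and
$$C'=C_1\times C_2,\quad Y=\PP(C_1)\times\PP(C_2),\quad F=\OO(-1,0)\oplus\OO(0,-1),\quad P=p_1\boxtimes p_2,$$
where $p_1,p_2$ are now the traces of the two cones. The class $s_k(F)$ equals $\sum_{i\le k}s_{k-i}(E)h^i$ in the first case and $\sum_{i+j=k}h_1^ih_2^j$ in the second. By Proposition 1.2 and (B),
\begin{equation}\tag{1}
Ps_k(F)\ \text{ kills level $-k-1$, and kills level $-k$ if $k\ne r$.}
\end{equation}

Let $e+1$ be the rank of $F$, let $\rho:\PP(F)\to Y$ be the projection, and let $h'=c_1(\OO(1))$. The tautological map $b:\PP(F)\to\PP(C')$ is birational and preserves $\OO(1)$. The class $h$, respectively $h_1+h_2$, is $b$-ample. Choose a pull-back $\beta$ for $b$ and put $p'=P\rho_*\beta$, where $\rho_*$ is the integration over the fibre. Generically $p'$ is the integration over the fibre $\PP^{r+e}$ of $\PP(C')$.

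Let $x$ be a map of level $\le-t$ to the direct image of $IC_{\PP(C')}$ on $X$. By the projective bundle theorem, $\beta x=\sum_{j=0}^eh'^j\rho^*x_j$ with $x_j$ of level $\le e-t-2j$. Since $\beta$ commutes with $h'$,
$$p'h'^tx=\sum_jPs_{t+j-e}(F)\,x_j.$$
For $k=t+j-e$ the level of $x_j$ is at most $-k-j$. By (1) the sum vanishes unless $t=r+e$. Thus $p'$ is the trace of $C'$, and
$$\tilde s(C')=\sum_kP\rho_*(h'^k)=P(s(F)).$$
This is the required formula in both cases.\eop

\head{3. Construction of a lift of Chern--Mather classes}

Let $\mathcal A$ be the sheaf of continuous complex functions on $X^n$ and put $\Omega^c_X=\Omega^1_X\otimes_{\OO_X}\mathcal A$. We identify a bundle with its sheaf of continuous sections.

\rem{Definition 3.1.} A \emph{presentation} is an epimorphism $\varphi:V\to\Omega^c_X$, where $V$ is a bundle of rank $>n$, which over the members of a finite Zariski covering becomes an algebraic epimorphism in suitable trivializations of $V$. Its cone $C_\varphi\subset V$ is the closure of $\ker\varphi|_{X_{\rm reg}}$.
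\medskip

If $X$ is embedded in a smooth variety $M$ of larger dimension, then $V=T^*M|_X$ gives a presentation, and $C_\varphi$ is the conormal space.

Let $\varphi:V\to\Omega^c_X$ be an epimorphism and $\varphi':V'\to\Omega^c_X$ any morphism. A partition of unity gives $u:V'\to V$ with $\varphi u=\varphi'$. The automorphism $(v,v')\mapsto(v+uv',v')$ shows that
\begin{equation}\tag{2}
(V\oplus V',\varphi+\varphi')\simeq(V\oplus V',\varphi+0).
\end{equation}
It follows that every variety has a presentation. Indeed, take a finite affine covering $U_a$, algebraic epimorphisms $\varphi_a:\OO^N\to\Omega^1_{U_a}$ with $N>n$, and a subordinate partition of unity $\chi_a$. The morphisms $\chi_a\varphi_a$ together define an epimorphism $\varphi$ from a trivial bundle $V$. Then $(V\oplus\C^N,\varphi+0)$ is a presentation: applying (2) twice, we see that over $U_a$ it is isomorphic to $(V\oplus\C^N,0+\varphi_a)$.

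\rem{Definition 3.2.} We put $\tilde c^M(X)=\bigl(c(V)\,\tilde s(C_\varphi)\bigr)^\vee$, where $\vee$ multiplies $IH^{2k}(X)$ by $(-1)^k$.

\begin{claim}{Proposition 3.3.} The class $\tilde c^M(X)$ does not depend on the presentation, and:

1. $\omega\,\tilde c^M(X)$ is the Chern--Mather class $c^M(X)$;

2. $\tilde c^M(X')=c(T_g)\,g^*\tilde c^M(X)$ for a smooth morphism $g:X'\to X$ with relative tangent bundle $T_g$;

3. $\tilde c^M(X_1\times X_2)=\tilde c^M(X_1)\times\tilde c^M(X_2)$;

4. $\tilde c^M(X)$ is the sum of the classes of the irreducible components of $X$.
\end{claim}

\rem{Proof.} If $\varphi,\varphi'$ are presentations, so is $\varphi+\varphi'$. By (2) its cone is isomorphic to $C_\varphi\oplus V'$. By Proposition 2.2 it defines the same class as $\varphi$, and by symmetry the same class as $\varphi'$.

1. On the Nash blowup $\hat X$, with its bundle $\hat T$, the presentation induces an exact sequence $0\to N\to V\to\hat T^*\to0$. The map $\PP(N)\to\PP(C_\varphi)$ is proper and birational. By Proposition 1.2, $\omega\tilde s(C_\varphi)$ is the image of $s(N)\cap[\hat X]$. It remains to note that $c(V)s(N)=c(\hat T^*)$.

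2. A partition of unity gives $\Omega^c_{X'}\simeq g^*\Omega^c_X\oplus T^*_g$, hence an epimorphism from $g^*V\oplus T_g^*$. It is a presentation, because the difference between our splitting and a local algebraic one lifts to a map $T^*_g\to g^*V$. Its cone is $g^*C_\varphi\times0$, and the trace commutes with $g^*$.

3. The external sum of two presentations has the cone $C_{\varphi_1}\times C_{\varphi_2}$. Apply Proposition 2.2.

4. A presentation of $X$ induces presentations of its components, and their cones are the components of $C_\varphi$.\eop

\head{4. Polar varieties and independence of the embedding}

We recall the construction of [BW]. Let $X^n$ be locally closed in $\C^m$ or in $\PP^m$. We may assume $n<m$, since otherwise $X$ is smooth and lifts are unique. Put $r=m-n-1$ and $M=\C^m$, respectively $M=\C^{m+1}$. For $x\in X_{\rm reg}$ let $T_x\subset M$ be the tangent space to $X$, respectively to the affine cone over $X$. For general vectors $v_1,v_2,\dots\in M$ the polar variety $N^j$ is the closure of
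$$\{x\in X_{\rm reg}:\ T_x+\langle v_1,\dots,v_{r+j}\rangle\ne M\}.$$
We have $N^0=X$, and (E) gives maps $\nu_j:IC_{N^j}\to IC_{N^{j-1}}$. The classes $P_j=\nu_1\cdots\nu_j(1)\in IH^{2j}(X)$ do not depend on the general vectors [BW, 3.2]. The lift defined in [BW, \S\S3--5] is
$$c^{BW}(X)=\sum_j(-1)^j(1+a)^{n+1-j}P_j,$$
where $a$ is the hyperplane class in the projective case and $a=0$ in the affine case.

\begin{claim}{Theorem 4.1.} We have $c^{BW}(X)=\tilde c^M(X)$. In particular the lift of Brasselet and Weber does not depend on the embedding.
\end{claim}

\rem{Proof.} Take for $V$ the cotangent bundle of the ambient space. Then $Y=\PP(C_\varphi)$ is the conormal variety in $X\times\PP(M^*)$, and $h=\eta+a$, where $\eta$ is the hyperplane class of $\PP(M^*)$. So $p$ is also the trace of $(\pi,\eta)$. We shall prove that
\begin{equation}\tag{3}
p(\eta^{r+j})=P_j\qquad(j\ge0).
\end{equation}
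The lower powers of $\eta$ have trace zero for reasons of degree. Thus (3) gives $\tilde s(C_\varphi)=\sum_j(1-a)^{-r-j-1}P_j$. Since $c(V)=(1-a)^{m+1}$, the theorem follows.

For $j\ge-r$ let $Y_j\subset Y$ be cut out by the hyperplanes $v_1^\perp,\dots,v_{r+j}^\perp$, and put $K_j=\pi_*IC_{Y_j}$. We choose the vectors one after another, each general with respect to the preceding data. The map $Y_0\to X$ is birational. Indeed, the space of all $(y,v_1,\dots,v_r)$ with $y\in Y_0$ is a vector bundle over $Y$, and it maps birationally to $X\times M^r$ because $r$ general hyperplanes meet a linear $\PP^r$ in one point.

Suppose that $j\ge1$ and that $Y_{j-1}\to N^{j-1}$ is birational. Choose a closed set $\Sigma_{j-1}\subset N^{j-1}$, with nowhere dense inverse image, outside of which this map is an isomorphism of smooth varieties lying over $X_{\rm reg}$. The next hyperplane is transverse to a Whitney stratification of $Y_{j-1}$ adapted to $\pi^{-1}\Sigma_{j-1}$. Hence $Y_j$ maps birationally onto $N^j$, and no component of $N^j$ lies in $\Sigma_{j-1}$. For $j\ge0$ choose a splitting
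$$K_j=IC_{N^j}\oplus R_j$$
whose first inclusion $\beta_j$ is a pull-back. The complex $R_j$ is supported in $\Sigma_j$, and also in $\Sigma_{j-1}$ if $j\ge1$.

By transversality there are restriction maps $\alpha:K_{j-1}\to K_j$ and Gysin maps $\gamma:K_j\to K_{j-1}$, of degree one, with $\gamma\alpha=\eta$. Put $q_j=p\gamma^{r+j}:K_j\to IC_X$. We claim that
\begin{equation}\tag{4}
q_j\ \text{ vanishes on }\tau_{\le0}R_j.
\end{equation}
For $j=0$ this follows from (C). To treat $j\ge1$, let $i$ be either the identity of $X$ or the inclusion of $\Sigma_{j-1}$, and let $k:S\to Y_{j-1}$ be its inverse image. Transversality gives a triangle
$$i^!K_{j-1}[-1]\xrightarrow{\ \alpha\ }i^!K_j\longrightarrow\pi_!\bigl((k^!IC_{Y_{j-1}})|_{S\setminus Y_j}\bigr)\longrightarrow.$$
The map $\pi$ is affine on $S\setminus Y_j$, so $\pi_!$ is left $t$-exact [BBD, 4.1.2]. For the identity, the third term lies in $D^{\ge0}$, and this is valid for all $j>-r$. For $\Sigma_{j-1}$ it lies in $D^{\ge1}$, by (C). The second estimate lifts the inclusion $\tau_{\le0}R_j\to K_j$ to a map to $K_{j-1}$ of level $\le-1$. The first lifts it further, step by step, to a map $x$ to $K=K_{-r}$ of level $\le-r-j$. Then $q_j\alpha^{r+j}x=p\eta^{r+j}x=0$ by (T), which proves (4).

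Now consider the map $\gamma\beta_j:IC_{N^j}\to IC_{N^{j-1}}\oplus R_{j-1}$ of degree one. Its first component is $\nu_j$, by the uniqueness in (E). Its second component vanishes near the generic points of $N^j$, so it has level $\le0$ by (A). By (4) we obtain $q_j\beta_j=q_{j-1}\beta_{j-1}\nu_j$. The endomorphism $q_0\beta_0$ of $IC_X$ is the identity, since it is so generically. Hence $p(\eta^{r+j})=q_j\beta_j(1)=\nu_1\cdots\nu_j(1)$, which is (3).\eop

\head{5. The morphism defined by a blowup}

Let $i:Z\to W$ be a closed subvariety of codimension $c\ge1$. Let $\pi:B\to W$ be its blowup, $E$ the exceptional divisor and $h=-[E]$. We have the trace $p:K=\pi_*IC_B\to IC_W$, with $r=0$. Put $L=i^!K$ and regard $ph^t$ also as a map $L\to i^!IC_W$. By (T), and by (C) for $t=0$,
\begin{equation}\tag{5}
\text{on $L$, the map $ph^t$ kills level $-t$ for all $t\ge0$.}
\end{equation}

Over the regular part of $Z$, a map $IC_Z\to L$ of degree $2-c$ is the same as a class in $IH^2_E(B)$. There exists a map
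$$\mu:IC_Z\to L\quad\text{of degree }2-c$$
which is the class $[E]$ over a dense open subset of $Z$. To see this, take a resolution $\tilde B\to B$ on which $E$ becomes $\sum e_kD_k$ with $D_k$ smooth. For each $D_k$ dominating a component of $Z$, compose a pull-back for $D_k\to Z$, the Gysin map of $D_k\subset\tilde B$, and a fixed projection onto the summand $IC_B$ sending $1$ to $1$. Then add these maps with the coefficients $e_k$.

Two such maps $\mu$ differ by a map of level $\le1-c$, by (A). By (5) the composition $ph^{c-1}\mu$ does not depend on $\mu$. Generically, $\omega$ takes its value at $1$ to
$$\pi_*(h^{c-1}\cap[E])=\sum m_k[Z_k],$$
where $m_k>0$ is the multiplicity of $W$ along the component $Z_k$ [Fu, \S4.3].

\rem{Definition 5.1.} The map $\lambda_{Z,W}:IC_Z\to i^!IC_W$, of degree $c$, is $m_k^{-1}\,ph^{c-1}\mu$ on the summand $IC_{Z_k}$.
\medskip

We have $\omega_W\lambda_{Z,W}=\omega_Z$, since this holds generically. All the ingredients commute with smooth base change on $W$, and so does $\lambda$.

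\begin{claim}{Proposition 5.2.} We have $\lambda_{Z_1\times Z_2,W_1\times W_2}=\lambda_{Z_1,W_1}\boxtimes\lambda_{Z_2,W_2}$.
\end{claim}

\rem{Proof.} Objects without an index refer to the product. Let $\rho:J\to B_1\times B_2$ be the bundle of lines in $F=\OO(E_1)\oplus\OO(E_2)$, and let $\sigma$ be the canonical section of $F$. The image of $\sigma$ in $\rho^*F/\OO(-1)$ vanishes on a divisor $D$, which is the closure of a section of $\rho$ defined outside $E_1\times E_2$. On $D$ we can regard $\sigma$ as a section of $\OO(-1)$, and its ideal is the inverse image of the ideal of $Z$. Thus $D$ maps birationally to $B$. The divisor $E$ pulls back to the divisor of $\sigma$, and $h$ pulls back to the restriction of $c_1(\OO_J(1))$, which we also denote by $h$.

Choose a pull-back $\beta$ for $D\to B$, let $\gamma:IC_D\to IC_J$ be given by (E), and put
$$\theta=\rho_*\gamma\beta:K\to K_1\boxtimes K_2.$$
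This map has degree zero and is generically the identity. The class $h=-[E]$ has support in $E$, so multiplication by it factors as $K\xrightarrow{\varepsilon}L\to K$. Hence $\theta h$ factors through the map $\theta'=(i^!\theta)\varepsilon:K\to L_1\boxtimes L_2$ of degree two.

Put $P=p_1\boxtimes p_2$ and $H_k=\sum_{i+j=k}h_1^ih_2^j$, with $H_{-1}=0$. The relation $(h-h_1)(h-h_2)=0$ on $J$ gives $h^t=H_{t-1}h-h_1h_2H_{t-2}$ for $t\ge1$. Therefore
\begin{equation}\tag{6}
P\theta h^t=PH_{t-1}\theta'-Ph_1h_2H_{t-2}\theta.
\end{equation}
By (B) and (5), $PH_{t-1}$ kills level $2-t$ on $L_1\boxtimes L_2$. By (B) and (T), $Ph_1h_2H_{t-2}$ kills level $1-t$ on $K_1\boxtimes K_2$. So $P\theta$ satisfies (T), and $p=P\theta$.

Apply (6) to $\mu$, with $t=c-1$. As $\mu$ has level $\le1-t$, the second term disappears:
$$ph^{c-1}\mu=PH_{c-2}\theta'\mu.$$
We compute $\theta'\mu$ over a dense open subset of $Z$. We have $\gamma(1)=[D]$ in $IH^2_D(J)$, because by (C) no nonzero class of degree two is supported in codimension two. Hence $\gamma([E])=[E]\cdot[D]$ is the Euler class of $\rho^*F$ localized by $\sigma$, that is $\rho^*([E_1]\times[E_2])$. Thus
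$$\theta'\mu(1)=\rho_*\bigl(h\,\gamma([E])\bigr)=[E_1]\times[E_2].$$
By (A), $\theta'\mu-\mu_1\boxtimes\mu_2$ has level $\le3-c$, so it is killed by $PH_{c-2}$. By (5), $p_1h_1^i\mu_1=0$ for $i\le c_1-2$, and likewise for the second factor. Only one term of $H_{c-2}$ remains:
$$ph^{c-1}\mu=p_1h_1^{c_1-1}\mu_1\boxtimes p_2h_2^{c_2-1}\mu_2.$$
Applying $\omega$, we see that the normalizing multiplicities agree too.\eop

\begin{claim}{Proposition 5.3.} Let $q:W'\to W$ be smooth of relative dimension $e$, and let $i':Z\to W'$ be a closed embedding with $qi'=i$. Under the identification $i'^!IC_{W'}[e]=i'^!q^!IC_W=i^!IC_W$ we have $\lambda_{Z,W'}=\lambda_{Z,W}$.
\end{claim}

\rem{Proof.} For $e=0$ this is a case of base change, so let $e\ge1$. Shrinking $W$, we may assume that $q$ is surjective. Primes refer to $W'$, and $T=T_q|_Z$. Let $U\subset B'$ be the open set where the ideal of $Z$ in $W$ generates the ideal of $E'$, and let $\rho:U\to B$ be the resulting map. Near a point of $Z$ the pair $(W',Z)$ is analytically $(W\times\C^e,Z\times0)$, and in this model $U$ is the total space of $\OO_B(1)^e$. Hence $\rho$ is smooth, $\rho^{-1}E=E'\cap U$ is an affine bundle over $E$, and $E'\setminus U=\PP(T)$. Over $W\setminus Z$ the map $\rho$ coincides with $q$.

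\emph{Step 1: comparison over $Z$.} A continuous splitting of the surjection from the conormal sheaf of $Z\subset W'$ to $T^*$ defines a section of $T\otimes\OO(1)$ on $E'$. It has no zero on $\PP(T)$, and it is an affine isomorphism on each fibre of $E'\cap U\to E$. Its zero set is therefore a continuous section of this affine bundle. Since $IC_U=\rho^*IC_B[e]=\rho^!IC_B[-e]$, restriction to the zero set and its Gysin map give maps of degree $e$
$$\alpha:L'\to L,\qquad\gamma:L\to L',\qquad\gamma\alpha=\sum_kc_k(T)h^{e-k},$$
which commute with $h$.

The map $\alpha$ is just the restriction to $E'\cap U$. Its fibre is the direct image of the $!$-restriction of $IC_{B'}$ to $\PP(T)$. The fibres of $\PP(T)\to Z$ have dimension $e-1$, so by (C) and [BBD, 4.2.4] this complex lies in $D^{\ge2-e}$. Hence a map to $L$ of level $\le-t$, with $t\ge0$, is of the form $\alpha x$ with $x$ of level $\le-t-e$. By (5),
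$$p'\gamma h^t\alpha x=\sum_kc_k(T)\,p'h^{t+e-k}x=0.$$
Thus $p'\gamma h^t$ kills level $-t$ on $L$. Further, we can take $\mu=\alpha\mu'$, because $E'\cap U=\rho^*E$. As $\mu'$ has level $\le2-c-e$, (5) also gives
\begin{equation}\tag{7}
p'\gamma h^{c-1}\mu=\sum_kc_k(T)\,p'h^{c+e-1-k}\mu'=p'h^{c+e-1}\mu'.
\end{equation}

\emph{Step 2: $p'\gamma=p$ on $L$.} Put $K^\circ=(\pi\rho)_!IC_U[e]$. Integration along $\rho$ gives $u:K^\circ\to K$. There is also the composition
$$v:K^\circ\to q_!K'[e]\xrightarrow{\ p'\ }q_!q^!IC_W\to IC_W.$$
Over $Z$ the morphism $u$ is an isomorphism, because the fibres of $\rho$ over $E$ are affine spaces. So the fibre of $u$ is an extension by zero from $W\setminus Z$. On that open set $u=v$. Hence $v$ vanishes on the fibre of $u$, and $v=p''u$ for some $p'':K\to IC_W$. Generically $p''$ is the identity, since $q$ is surjective.

The Gysin map of Step 1 is supported in $U$, so it defines a morphism $L\to K^\circ$. Its composition with $u$ is the natural morphism $L\to K$, and its composition with $v$ is $p'\gamma$. Thus $p''=p'\gamma$ on $L$. For $t\ge1$ the complex $\tau_{\le-t}K$ is supported in $Z$, so its inclusion in $K$ factors through $\tau_{\le-t}L$. By Step 1, $p''$ satisfies (T). Hence $p''=p$.

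Now (7) reads $ph^{c-1}\mu=p'h^{c+e-1}\mu'$. Applying $\omega$, we see that the multiplicities agree.\eop

\head{6. A lift of Chern--Schwartz--MacPherson classes}

The blowup of $Z$ mixes the branches of $Z$, which an \'etale morphism may separate. For this reason we apply $\lambda$ to graphs.

\rem{Definition 6.1.} Let $f:Y^d\to X^n$ be a morphism of varieties. Embed $Y$ in $W=Y\times X\times\C$ by $y\mapsto(y,f(y),0)$; the factor $\C$ only makes the codimension positive. Let $\mathrm{pr}:W\to X$ be the projection. The composition of $\lambda_{Y,W}$ with
$$\omega_Y\boxtimes\mathrm{id}\boxtimes\omega_\C:IC_W\to\mathrm{pr}^!IC_X[-d-1]$$
is denoted by $\nu_f:IC_Y\to f^!IC_X[n-d]$. For $f$ proper it induces an $H^*(X)$-linear homomorphism $f_*:IH_*(Y)\to IH_*(X)$.

\begin{claim}{Theorem 6.2.} The morphisms $\nu_f$ have the following properties:

1. $f^!(\omega_X)\,\nu_f=\omega_Y$;

2. they commute with smooth base change $X'\to X$;

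3. $\nu_{f_1\times f_2}=\nu_{f_1}\boxtimes\nu_{f_2}$;

4. for a component $Y_k$ of $Y$, the restriction of $\nu_f$ to $IC_{Y_k}$ is given by $\nu_{f|Y_k}$.
\end{claim}

\rem{Proof.} 1. This follows from $\omega_W\lambda_{Y,W}=\omega_Y$.

2. Put $Y'=Y\times_XX'$. It is the inverse image of the graph of $f$ under the smooth morphism $Y\times X'\times\C\to W$. So $\lambda_{Y,W}$ pulls back to $\lambda_{Y',Y\times X'\times\C}$. By Proposition 5.3, applied to $Y'\times X'\times\C\to Y\times X'\times\C$, the latter equals $\lambda_{Y',Y'\times X'\times\C}$. Finally $\omega_Y$ pulls back to $\omega_{Y'}$.

3. Apply Proposition 5.2, and remove one factor $\C$ by Proposition 5.3.

4. We have $IC_W=\bigoplus IC_{W_k}$ with $W_k=Y_k\times X\times\C$. The ideal of the graph of $f$ restricts on $W_k$ to the ideal of the graph of $f|Y_k$. Hence $K$ and $p$ are direct sums over $k$, and $\mu$ can be chosen as a direct sum.\eop

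The local Euler obstructions $Eu_Z$ of the irreducible closed subvarieties $i_Z:Z\to X$ form a basis of $F(X)$, and $c_*(Eu_Z)=i_{Z*}c^M(Z)$ [MP]. We define a homomorphism $\tilde c_*:F(X)\to IH_*(X)$ by
\begin{equation}\tag{8}
\tilde c_*(Eu_Z)=i_{Z*}\,\tilde c^M(Z).
\end{equation}

\begin{claim}{Theorem 6.3.} For every complex algebraic variety $X$, the homomorphism $\tilde c_*$ depends only on $X$ and has the following properties:

1. $\omega\tilde c_*=c_*$. In particular $\tilde c_*(X)=\tilde c_*(1_X)\in IH_*(X)$ is a canonical lift of the Chern--Schwartz--MacPherson class.

2. If $g:X'\to X$ is smooth and $\xi\in F(X)$, then $\tilde c_*(\xi\circ g)=c(T_g)\,g^*\tilde c_*(\xi)$.

3. If $\xi_1\in F(X_1)$ and $\xi_2\in F(X_2)$, then $\tilde c_*(\xi_1\times\xi_2)=\tilde c_*(\xi_1)\times\tilde c_*(\xi_2)$.

4. For every embedding of $X$ in an affine or projective space, $\tilde c_*(Eu_X)=c^{BW}(X)$.
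\end{claim}

\rem{Proof.} The Euler obstruction of a variety is the sum of those of its components. So, by part 4 of Proposition 3.3 and of Theorem 6.2, formula (8) also holds for reducible $Z$ of pure dimension. We have $Eu_Z\circ g=Eu_{g^{-1}Z}$ and $Eu_{Z_1}\times Eu_{Z_2}=Eu_{Z_1\times Z_2}$. Hence 1, 2 and 3 follow from the parts with the same numbers of Proposition 3.3 and Theorem 6.2.

The endomorphism $\nu_{\rm id}$ of $IC_X$ is compatible with $\omega$, so it is the identity generically and therefore everywhere. Thus $\tilde c_*(Eu_X)=\tilde c^M(X)$, and 4 is Theorem 4.1.\eop

\rem{Remark 6.4.} If $X$ is irreducible, then $\omega$ is injective on $IH_0(X)$. So for isolated singularities $\tilde c_*(X)$ is the class of [BW, Theorem 5.2]. For any compact $X^n$ the intersection pairing gives rational Chern numbers $\tilde c_k(X)\cdot\tilde c_{n-k}(X)$, which depend only on the isomorphism class of $X$. By 3, the polynomial $\sum_k(\tilde c_k(X)\cdot\tilde c_{n-k}(X))\,t^k$ is multiplicative under products. We do not claim that the properties in Theorem 6.3 characterize $\tilde c_*$.

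\head{7. The example of Verdier and finite coverings}

The transformation $c_*$ commutes with proper direct images, and one may ask how much of this a lift can retain.

\rem{Example 7.1.} Let $X\subset\PP^4$ be the cone over $\PP^1\times\PP^1$, with vertex $x_0$. Lines $d_1,d_2$ of the two rulings form a basis of $IH_2(X)$; let $\Pi_1,\Pi_2$ be the cones over them. We have $1_X=Eu_X-1_{x_0}$, so the computation in [BW, \S7] gives
$$\tilde c_*(X)=[X]+3(\Pi_1+\Pi_2)+4(d_1+d_2)+5[pt].$$
Both small resolutions push the function $1$ to $1_X+1_{x_0}$, but their Chern classes contain $3d_1+5d_2$ and $5d_1+3d_2$ respectively [BG]. So no lift commutes with small resolutions.

A line $\ell$ through $x_0$ lies in one plane of each family. The unique maps (E) of these planes send $[\ell]$ to $d_1$ and to $d_2$. So no lift commutes with closed embeddings. Our lift of $[\ell]$ is $(d_1+d_2)/2$, since an automorphism of $X$ preserves $\ell$ and exchanges the rulings.
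\medskip

Next consider a finite surjective morphism $f:X'\to X$ of normal varieties. Here $f_*IC_{X'}$ is an intermediate extension, so only one morphism $f_*IC_{X'}\to IC_X$ is compatible with $\omega$. Thus $f_*$ is unambiguous in intersection homology and compatible with compositions. Nevertheless we have:

\begin{claim}{Theorem 7.2.} No family of lifts $F(X)\to IH_*(X)$ of $c_*$, defined for normal quasi-projective threefolds, commutes with direct images by isomorphisms and by finite morphisms of degree two.
\end{claim}

\rem{Proof.} Consider two smooth surfaces in $\PP^2\times\C$, with $t$ the coordinate on $\C$:
$$T=\{xy=tu^2\},\qquad S=\{z_1z_2z_3=tv^3\},\quad\text{where }z_1+z_2+z_3=0.$$
The zero fibre of $T$ consists of the lines $A=\{x=0\}$ and $B=\{y=0\}$, which meet at a point $o$. The zero fibre of $S$ consists of the lines $A_i=\{z_i=0\}$, which meet at a point $o'$. The other fibres are smooth. The formulas
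$$(x:y:u)=(z_1z_2:z_3v:v^2)=(tv^2:z_3^2:z_3v)$$
together define a morphism $S\to T$ over $\C$. For $v=1$ it is $(z_1,z_2)\mapsto(z_1z_2,-z_1-z_2)$. Every component of a fibre meets this chart, so no curve is contracted and the morphism is finite of degree two. The inverse image of $A$ is $A_1+A_2$.

Put $X=T\times_\C T$ and $X'=S\times_\C T$. These are hypersurfaces in smooth fourfolds with one singular point each, so they are normal. The induced double covering $f:X'\to X$ maps the curve $Z'=o'\times B$ isomorphically to $Z=o\times B$. Suppose that a family of lifts as in the statement exists. Let $\zeta'$ and $\zeta$ be the components in $IH_2$ of the lifts of $c_*(1_{Z'})$ and $c_*(1_Z)$. Then $\omega\zeta'=[Z']$, $\omega\zeta=[Z]$ and $f_*\zeta'=\zeta$.

The singularities are isolated, so compact surfaces are allowable cycles and can be intersected with $\zeta'$ and $\zeta$. The sum $\sum A_i\times A$ is the Cartier divisor obtained by pulling back $A$ along the second projection. Hence
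$$\sum_i\zeta'\cdot(A_i\times A)=B\cdot A=1.$$
Permutations of the $z_i$ preserve $Z'$, hence $\zeta'$, and so each term equals $1/3$. In the same way, exchanging $x$ and $y$ in the first factor of $X$ gives $\zeta\cdot(A\times A)=1/2$. But the projection formula gives
$$\zeta\cdot(A\times A)=\zeta'\cdot(A_1\times A+A_2\times A)=2/3,$$
a contradiction.\eop

\head{References}

\begin{itemize}
\item[{[AB]}] P. \textsc{Aluffi}, J.-P. \textsc{Brasselet}, \emph{Interpolation of characteristic classes of singular hypersurfaces}, arXiv:math/0107185.

\item[{[BBD]}] A. \textsc{Beilinson}, J. \textsc{Bernstein}, P. \textsc{Deligne}, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\item[{[BBFGK]}] G. \textsc{Barthel}, J.-P. \textsc{Brasselet}, K.-H. \textsc{Fieseler}, O. \textsc{Gabber}, L. \textsc{Kaup}, \emph{Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie d'intersection}, Ann. of Math. 141 (1995), 147--179.

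\item[{[BG]}] J.-P. \textsc{Brasselet}, G. \textsc{Gonzalez-Sprinberg}, \emph{Espaces de Thom et contre-exemples de J.-L. Verdier et M. Goresky}, Travaux en cours 23, Hermann (1987), 5--14.

\item[{[BW]}] J.-P. \textsc{Brasselet}, A. \textsc{Weber}, \emph{A canonical lift of Chern--Mather classes to intersection homology}, arXiv:alg-geom/9712023.

\item[{[CM]}] M. A. \textsc{de Cataldo}, L. \textsc{Migliorini}, \emph{Hodge-theoretic aspects of the Decomposition Theorem}, arXiv:0710.2708.

\item[{[De]}] P. \textsc{Deligne}, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994), 115--128.

\item[{[Fu]}] W. \textsc{Fulton}, \emph{Intersection Theory}, Springer, 1984.

\item[{[GM]}] M. \textsc{Goresky}, R. \textsc{MacPherson}, \emph{Intersection homology II}, Invent. Math. 72 (1983), 77--129.

\item[{[HS]}] M. \textsc{Hanamura}, M. \textsc{Saito}, \emph{Weight filtration on the cohomology of algebraic varieties}, arXiv:math/0605603.

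\item[{[Ke]}] G. \textsc{Kennedy}, \emph{MacPherson's Chern classes of singular algebraic varieties}, Comm. Algebra 18 (1990), 2821--2839.

\item[{[Kw]}] M. \textsc{Kwieci\'nski}, \emph{Formule du produit pour les classes caract\'eristiques de Chern--Schwartz--MacPherson et homologie d'intersection}, C. R. Acad. Sci. Paris 314 (1992), 625--628.

\item[{[MP]}] R. \textsc{MacPherson}, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\item[{[Sa]}] C. \textsc{Sabbah}, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985), 161--192.

\item[{[Sc]}] M.-H. \textsc{Schwartz}, \emph{Classes caract\'eristiques d\'efinies par une stratification d'une vari\'et\'e analytique complexe}, C. R. Acad. Sci. Paris 260 (1965), 3262--3264 and 3535--3537.

\item[{[We1]}] A. \textsc{Weber}, \emph{A morphism of intersection homology induced by an algebraic map}, Proc. Amer. Math. Soc. 127 (1999), 3513--3516.

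\item[{[We2]}] A. \textsc{Weber}, \emph{A morphism of intersection homology and hard Lefschetz}, arXiv:math/9901012.

\item[{[Y1]}] S. \textsc{Yokura}, \emph{Algebraic cycles and intersection homology}, Proc. Amer. Math. Soc. 103 (1988), 41--45.

\item[{[Y2]}] S. \textsc{Yokura}, \emph{On a Verdier-type Riemann--Roch for Chern--Schwartz--MacPherson class}, Topology Appl. 94 (1999), 315--327.
\end{itemize}

\end{document}
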